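\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\tp}{\operatorname{tp}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ov}{\overline}
\newcommand{\bd}{\partial}
\renewcommand{\phi}{\varphi}

\title[The group $H_2$ of a strong type]{A direct computation of the group $H_2$ of a strong type in a stable theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Goodrick, Kim, and Kolesnikov that the homology group $H_2(p)$ of a strong type in a stable theory is isomorphic to the automorphism group $\Gamma_2(p)$. The proof uses stationarity and three commuting group actions in place of definable groupoids. We also give a short proof that every profinite abelian group arises in this way.
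\end{abstract}

\maketitle

Hrushovski \cite{Hr} showed that definable groupoids account for the failure of $3$-uniqueness in a stable theory. Such groupoids were built explicitly in \cite{GK}, and were used in \cite{gkk} to prove that a certain automorphism group $\Gamma_2(p)$ attached to a strong type $p$ is abelian. Goodrick, Kim, and Kolesnikov then introduced the homology groups of a type and proved their ``Hurewicz theorem'' $H_2(p)\cong\Gamma_2(p)$ (\cite[Theorem~4.1]{GKK}; see also \cite{GKK2}). Their proof builds a groupoid from each finite symmetric witness to the failure of $3$-uniqueness, adjusts the composition laws until the groupoids form an inverse system, and passes to the limit. Their later proof \cite{GKK4}, which also covers higher dimensions, derives the isomorphism from a technical lemma, and that lemma rests on the polygroupoids of \cite{GKK3}.

In this paper, we prove $H_2(p)\cong\Gamma_2(p)$ without any of these constructions. Consider three independent realizations of $p$, together with an enumeration of the algebraic closure of each pair. The group $\Gamma_2(p)$ acts on the types of such triangles in three ways, by re-enumerating one of the three sides. The actions commute, and stationarity makes each of them transitive. This forces the group to be abelian and lets us label the types of triangles by its elements. Re-enumerating the edges of a tetrahedron then shows that four labels occur on its faces exactly when their alternating sum is zero, and $H_2(p)$ can be read off from this rule.

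Several ingredients come from earlier work. Evaluating a $2$-simplex by means of chosen data on its edges, coning off a cycle, and moving pockets to a new support are all ideas of \cite{GKK}. Our Proposition~\ref{labels} plays the role of the case $n=2$ of \cite[Lemma~2.3]{GKK4}; the main simplification lies in its proof. Commuting regular actions are used in \cite[Section~2]{gkk} to identify the binding group of a groupoid, and our deduction of commutativity from three actions is a form of the Eckmann--Hilton argument \cite{EH}. No result of these papers is assumed below.

Section~1 recalls the definitions, and Section~2 proves the isomorphism. In Section~3 we reprove the companion result \cite[Theorem~5.1]{GKK} on the groups that occur as $H_2(p)$. For background on stability, see \cite{TZ}.

\section{Notation and preliminaries}

Let $T=T^{eq}$ be stable, and let $p$ be a complete type over a small algebraically closed subset $A$ of the monster model. We name the elements of $A$, so that types, closures, independence, and elementary maps are all over $A$. A bar denotes algebraic closure, and $\Aut(B/C)$ is the group of elementary permutations of $B$ fixing $C$ pointwise.

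An elementary map extends to an automorphism of the monster model, and hence to the algebraic closure of its domain. We use stationarity of types over algebraically closed sets in the following form.

\begin{quote}
Let $B_1,\dots,B_k$ contain $C=\ov C$ and be independent over $C$. If elementary maps defined on the sets $B_i$ agree on $C$, and their images are independent over the image of $C$, then their union is elementary.
\end{quote}

\begin{definition}
Let $s=\{s_0<\dots<s_n\}\subset\omega$. An \emph{$n$-simplex with support $s$} is a functor $f$ from the subsets of $s$, ordered by inclusion, to small sets and elementary maps, such that:
\begin{enumerate}
\item $f(\emptyset)=A$, and each $f(\{i\})$ is the algebraic closure of a realization of $p$;
\item for nonempty $u\subseteq s$, the images in $f(u)$ of the sets $f(\{i\})$, $i\in u$, are independent, and $f(u)$ is the algebraic closure of their union.
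\end{enumerate}
We call $f(s)$ the \emph{top set} of $f$, and the images of inclusions its \emph{transition maps}. The face $\bd^if$ is the restriction of $f$ to the subsets of $s\setminus\{s_i\}$. The groups $H_n(p)$ are the homology groups of the free abelian groups on the simplices, with boundary map $\bd=\sum_i(-1)^i\bd^i$.
\end{definition}

Simplices of dimensions $0$, $1$, and $2$ will be called \emph{vertices}, \emph{edges}, and \emph{triangles}. An \emph{$(n-1)$-shell} is a sequence $(f_0,\dots,f_n)$ of $(n-1)$-simplices, with supports $s\setminus\{s_0\},\dots,s\setminus\{s_n\}$, any two of which agree on their common domain. A \emph{filler} of this shell is an $n$-simplex $f$ with $\bd^if=f_i$ for all $i$.

\begin{remark}
This is the set homology of \cite{GKK}. In the type homology, each $f(u)$ is replaced by the type of a one-to-one enumeration, and transition maps are type-preserving injections of variables. Our proof applies to that version as well, by treating the variables of $f(u)$ as an abstract copy of the set they enumerate.
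\end{remark}

Fix independent realizations $a,b,c$ of $p$, and put
$$
\widetilde{ab}=\ov{ab}\cap\dcl(\ov{ac}\cup\ov{bc}),\qquad
\Gamma=\Gamma_2(p)=\Aut(\widetilde{ab}/\ov a\cup\ov b),\qquad
\Sigma=\Aut(\ov{ab}/\ov a\cup\ov b).
$$
Any two choices of $c$ are conjugate over $\ov{ab}$, so $\widetilde{ab}$ does not depend on $c$. It is therefore preserved by $\Sigma$, and restriction is a surjective homomorphism $\Sigma\to\Gamma$. Since all its orbits are finite, $\Gamma$ is profinite. The kernel of the restriction map is described by a standard Galois argument.

\begin{lemma}\label{galois}
Let $D=\ov{ac}\cup\ov{bc}$ and $\sigma\in\Sigma$. Then $\sigma\cup\id_D$ is an elementary map if and only if $\sigma$ fixes $\widetilde{ab}$ pointwise.
\end{lemma}

\begin{proof}
One direction holds because $\widetilde{ab}\subseteq\dcl(D)$. For the other, let $x$ be a finite tuple from $\ov{ab}$. Its conjugates over $D$ form a finite set of tuples from $\ov{ab}$, so the code of this set lies in $\ov{ab}\cap\dcl(D)=\widetilde{ab}$. If $\sigma$ fixes the code, then it permutes the set, and so $\sigma(x)\equiv_D x$.
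\end{proof}

\section{Computing $H_2(p)$}

This section is devoted to the proof of the main result.

\begin{theorem}\label{hurewicz}
For every strong type $p$ in a stable theory, $H_2(p)\cong\Gamma_2(p)$. In particular, $H_2(p)$ is a profinite abelian group.
\end{theorem}

Replacing $p$ by the type of an enumeration of $\ov a$ changes neither the simplices nor $\Gamma$. So we assume that \emph{each realization of $p$ enumerates an algebraically closed set}.

\subsection{Types of frames}

\begin{definition}
Let $c_0,c_1$ be independent realizations of $p$. An \emph{arrow} from $c_0$ to $c_1$ is an elementary bijection $e:\ov{ab}\to\ov{c_0c_1}$ with $e(a)=c_0$ and $e(b)=c_1$. To \emph{twist} $e$ by $\sigma\in\Sigma$ is to replace it by $e\circ\sigma$.

For $n\ge1$, an \emph{$n$-frame} $F$ consists of independent realizations $c_0,\dots,c_n$ of $p$ and an arrow $e_{ij}$ from $c_i$ to $c_j$ for each $i<j$. The face $\bd^iF$ is obtained by deleting $c_i$ and the arrows incident with it.
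\end{definition}

Arrows from $c_0$ to $c_1$ exist by stationarity, and any two of them differ by a twist. We regard an arrow as a tuple indexed by $\ov{ab}$, so that a frame has a type. A twist merely permutes coordinates. Hence the type of a twisted frame is determined by the twist and the type of the original frame.

\begin{lemma}\label{star}
Let $F$ and $F'$ be $n$-frames and let $0\le k\le n$. Then $F'$ has the same type as a frame obtained from $F$ by twisting only arrows that are not incident with $c_k$.
\end{lemma}

\begin{proof}
For $i\ne k$, let $e$ and $e'$ be the arrows of $F$ and $F'$ joining the points with indices $i$ and $k$, and consider the elementary map $e\circ(e')^{-1}:\ov{c'_ic'_k}\to\ov{c_ic_k}$. These $n$ maps agree on the algebraically closed set $c'_k$. Their domains are independent over $c'_k$, and their images over $c_k$. By stationarity, a single automorphism extends all of them. It carries $F'$ to a frame with the same points as $F$ and the same arrows at $c_k$. The remaining arrows differ from those of $F$ by twists.
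\end{proof}

\begin{proposition}\label{labels}
The group $\Gamma$ is abelian, and there is a map $\theta$ from the $2$-frames onto $\Gamma$ such that, in additive notation:
\begin{enumerate}
\item $\theta(F)=\theta(F')$ if and only if $F\equiv F'$;
\item given $x_0,\dots,x_3\in\Gamma$, there is a $3$-frame $F$ with $\theta(\bd^iF)=x_i$ for all $i$ if and only if $x_0-x_1+x_2-x_3=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $X$ be the set of types of $2$-frames. For $i=0,1,2$, twisting the arrow opposite $c_i$ defines a right action $\lambda_i$ of $\Sigma$ on $X$. The three actions commute with one another, since they affect different arrows. Each is transitive, by Lemma~\ref{star} with $k=i$.

To find the stabilizer of a type under $\lambda_i$, choose a realization in which the arrow opposite $c_i$ is the identity map of $\ov{ab}$. The other two arrows enumerate $\ov{ac_i}$ and $\ov{bc_i}$. By Lemma~\ref{galois}, the stabilizer is the kernel of $\Sigma\to\Gamma$. So each $\lambda_i$ induces a regular action of $\Gamma$ on $X$, which we again call $\lambda_i$.

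Let $\{i,j,k\}=\{0,1,2\}$. Given $\gamma\in\Gamma$, choose $\gamma'$ so that the permutations $\lambda_i(\gamma)$ and $\lambda_j(\gamma')$ agree at one point of $X$. Both commute with the transitive group $\lambda_k(\Gamma)$, so they agree everywhere. Thus the three groups $\lambda_i(\Gamma)$ coincide. As they commute with one another, $\Gamma$ is abelian, and each $\phi_i:=\lambda_2^{-1}\circ\lambda_i$ is an automorphism of $\Gamma$.

Fix $q\in X$, and let $\theta(F)$ be the unique $\gamma$ such that $\lambda_2(\gamma)$ carries $q$ to $\tp(F)$. Then $\theta$ is onto and (1) holds. Moreover, twisting the arrow opposite $c_i$ by (any lift of) $\gamma$ adds $\phi_i\gamma$ to $\theta(F)$. Note that $\phi_2=\id$.

Now let $F$ be a $3$-frame, write $x_i=\theta(\bd^iF)$, and put
$$
\Delta(F)=\phi_0x_0+\phi_1x_1+x_2-x_3.
$$
The table shows what is added to each $x_i$ when one of five arrows of $F$ is twisted by $\gamma$.
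$$
\begin{array}{c|cccc}
 & x_0 & x_1 & x_2 & x_3\\ \hline
e_{12} & \gamma & 0 & 0 & \phi_0\gamma\\
e_{02} & 0 & \gamma & 0 & \phi_1\gamma\\
e_{01} & 0 & 0 & \gamma & \gamma\\ \hline
e_{23} & \phi_0\gamma & \phi_0\gamma & 0 & 0\\
e_{03} & 0 & \phi_1\gamma & \phi_1\gamma & 0
\end{array}
$$
The first three twists leave $\Delta$ unchanged. By Lemma~\ref{star} with $k=3$, it follows that $\Delta$ takes the same value $\Delta_0$ on all $3$-frames. So the last two twists also leave $\Delta$ unchanged, which says that
$$
(\phi_0+\phi_1)\phi_0=0\qquad\text{and}\qquad(\phi_1+\id)\phi_1=0.
$$
Hence $\phi_1=-\id$ and $\phi_0=\id$, and $\Delta(F)=x_0-x_1+x_2-x_3$.

Next take any $4$-frame $F^*$. In the sum $\sum_{j=0}^4(-1)^j\Delta(\bd^jF^*)$, each $2$-dimensional face of $F^*$ occurs twice, with opposite signs, so the sum is $0$. It also equals $\Delta_0-\Delta_0+\Delta_0-\Delta_0+\Delta_0$. Therefore $\Delta_0=0$, which is the ``only if'' part of (2). For the converse, the first three rows of the table let us give $x_0,x_1,x_2$ any prescribed values, and $x_3$ is then $x_0-x_1+x_2$.
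\end{proof}

\subsection{Proof of Theorem~\ref{hurewicz}}

For every vertex $v$, choose a realization $c_v$ of $p$ enumerating its top set. For every edge $f$, choose an arrow $e_f$ from the image of $c_{\bd^1f}$ to the image of $c_{\bd^0f}$ in the top set of $f$. Thus $e_f$ enumerates that top set.

If $f$ is an $n$-simplex with $n\ge1$, the transition maps carry the arrows chosen for its edges to an $n$-frame $F_f$ in its top set. For $n\ge2$, functoriality shows that $\bd^iF_f$ is the image of $F_{\bd^if}$ under a transition map, so these two frames have the same type. For a triangle $t$, define
$$
\epsilon(t)=\theta(F_t),
$$
and extend $\epsilon$ linearly to $2$-chains. By Proposition~\ref{labels}, $\epsilon(\bd h)=0$ for each $3$-simplex $h$. So $\epsilon$ induces a homomorphism $\epsilon_*:H_2(p)\to\Gamma$. We will construct its inverse.

\begin{lemma}\label{fill}
\begin{enumerate}
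\item Any two vertices with different supports are the faces of an edge.
\item For each $\gamma\in\Gamma$, every $1$-shell has a filler $t$ with $\epsilon(t)=\gamma$.
\item Every $2$-shell $(t_0,t_1,t_2,t_3)$ with $\sum_i(-1)^i\epsilon(t_i)=0$ has a filler.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n$ be $1$, $2$, or $3$, respectively, and label the support by $0,\dots,n$ in increasing order. Choose an $n$-frame $F$, with points $c_i$ and arrows $e_{ij}$. In (1) it is arbitrary. In (2) we require $\theta(F)=\gamma$, and in (3) we require $\theta(\bd^iF)=\epsilon(t_i)$ for all $i$. Proposition~\ref{labels} makes this possible.

Let the top set of the filler be $\ov{c_0\dots c_n}$, and define the transition maps into it as follows.
\begin{itemize}
\item On the vertex $v$ with support $\{i\}$, use $c_v\mapsto c_i$.
\item If $n\ge2$, then on the edge $f$ with support $\{i<j\}$, use $e_{ij}\circ e_f^{-1}$.
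\item If $n=3$, then on the triangle $t_i$, use any elementary map taking $F_{t_i}$ to $\bd^iF$. One exists by Proposition~\ref{labels}(1).
\end{itemize}
These maps commute with the given transition maps on the tuples $c_v$ and $e_f$. As those tuples enumerate the top sets of the vertices and edges, we have defined a functor, and it is a filler. Its frame is $F$ when $n\ge2$, which gives the required value in (2).
\end{proof}

A \emph{pocket} is a chain $t'-t$, where $t$ and $t'$ are fillers of the same $1$-shell. It is a cycle, and we call $\epsilon(t'-t)$ its \emph{value}. By Lemma~\ref{fill}(2), every $1$-shell carries a pocket of every value.

\begin{lemma}\label{pockets}
Any two pockets with the same value are homologous.
\end{lemma}

\begin{proof}
Suppose first that the pockets $t'-t$ and $r'-r$ are \emph{consecutive}, meaning that $\bd^0t=\bd^2r$. Their supports are then $\{i,j,k\}$ and $\{j,k,l\}$, with $i<j<k<l$. Join the first vertex of $t$ to the last vertex of $r$ by an edge. By Lemma~\ref{fill}(2), there are triangles $t_1$ and $t_2$, with supports $\{i,k,l\}$ and $\{i,j,l\}$, such that $(r,t_1,t_2,t)$ is a shell and
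$$
\epsilon(r)-\epsilon(t_1)+\epsilon(t_2)-\epsilon(t)=0.
$$
Since the pockets have the same value, the shell $(r',t_1,t_2,t')$ satisfies the same equation. By Lemma~\ref{fill}(3), the two shells have fillers $h$ and $h'$, and $\bd(h'-h)=(r'-r)-(t'-t)$.

In general, choose a third pocket $Q$ of the same value whose support lies above the supports of both given pockets. It is enough to show that each given pocket $P$ is homologous to $Q$. Let $v_0,v_1,v_2$ be the vertices of $P$ and $v_3,v_4,v_5$ those of $Q$, in order. Choose edges $v_1v_3$, $v_2v_3$, and $v_2v_4$. Together with the edge $v_1v_2$ of $P$ and the edge $v_3v_4$ of $Q$, they form $1$-shells on $v_1v_2v_3$ and $v_2v_3v_4$. Take pockets $P_1$ and $P_2$ of the given value on these shells. Then neighbouring terms of $P,P_1,P_2,Q$ are consecutive.
\end{proof}

Let $\delta(\gamma)\in H_2(p)$ be the common class of the pockets of value $\gamma$. If $t,t',t''$ fill the same $1$-shell and $\epsilon$ takes the values $0,\gamma,\gamma+\gamma'$ on them, then the identity $t''-t=(t'-t)+(t''-t')$ shows that $\delta(\gamma+\gamma')=\delta(\gamma)+\delta(\gamma')$. So $\delta$ is a homomorphism, and $\epsilon_*\circ\delta=\id$ by definition.

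It remains to prove that $\delta\circ\epsilon_*=\id$. Let $z=\sum_kn_kt_k$ be a $2$-cycle, and pick a vertex $w$ whose support lies above the supports of all the $t_k$. By Lemma~\ref{fill}(1) and (2), we can choose:
\begin{itemize}
\item for each vertex $v$ occurring in the $t_k$, an edge $Cv$ joining $v$ to $w$;
\item for each edge $f$ occurring in the $t_k$, a filler $Cf$ of $(C\bd^0f,C\bd^1f,f)$ with $\epsilon(Cf)=0$;
\item for each $k$, a triangle $t'_k$ with the same faces as $t_k$ and with $\epsilon(t'_k)=0$.
\end{itemize}
Extend $C$ linearly. The function $\epsilon$ vanishes on all four terms of the shell $(C\bd^0t_k,C\bd^1t_k,C\bd^2t_k,t'_k)$, so this shell has a filler $h_k$. Then $\bd h_k=C\bd t_k-t'_k$. Since $\bd z=0$, we get $\sum_kn_kt'_k=-\bd\sum_kn_kh_k$. Therefore
$$
[z]=\sum_kn_k[t_k-t'_k]=\sum_kn_k\,\delta(\epsilon(t_k))=\delta(\epsilon_*[z]).
$$
This completes the proof of Theorem~\ref{hurewicz}. \qed

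\section{The groups that occur as $H_2(p)$}

\begin{theorem}\label{realization}
Every profinite abelian group $G$ is isomorphic to $H_2(p)$ for some strong type $p$ in a stable theory $T$. Moreover, $T$ can be taken totally categorical.
\end{theorem}

As in \cite[Section~5]{GKK}, the language is many-sorted, and total categoricity means that a model is determined up to isomorphism by the cardinality of one distinguished sort. The example is essentially the one given there. We compute with its automorphisms, which avoids eliminating quantifiers or imaginaries.

For a set $I$, let $M_I$ be the structure with a sort $I$ and, for each open subgroup $U$ of $G$, a sort $E_U=I\times I\times G/U$. The language has symbols for the two projections $E_U\to I$, the translations of the last coordinate by elements of $G/U$, the natural maps $E_U\to E_{U'}$ for $U\subseteq U'$, and the graph of the partial operation
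$$
(a,b,g)\cdot(b,c,h)=(a,c,g+h)
$$
on $E_U$. Write $E_U(a,b)$ for the fiber over $(a,b)$. Let $T$ be the theory of $M_I$ for some infinite $I$. This structure is interpretable in a pure set with two named points, so $T$ is stable and the sort $I$ is strongly minimal.

\begin{lemma}\label{models}
A model of $T$ whose distinguished sort is $J$ is isomorphic to $M_J$.
\end{lemma}

\begin{proof}
Fix $o\in J$. For each $b\in J$, the sets $E_U(o,b)$ are finite and nonempty, so we can choose an element $(\xi_{b,U})_U$ of their inverse limit. Send $x\in E_U(a,b)$ to $(a,b,g)$, where $g\in G/U$ is the unique element with $\xi_{a,U}\cdot x=g+\xi_{b,U}$. This is a bijection on each fiber, and it commutes with translations and with the maps $E_U\to E_{U'}$. It preserves composition because $\xi_{a,U}\cdot x\cdot y=g+\xi_{b,U}\cdot y$.
\end{proof}

So we may take the monster model to be $M_I^{eq}$. Each permutation of $I$ acts on it, and each function $u:I\to G$ gives an automorphism
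$$
\hat u:(a,b,g)\mapsto(a,b,g+u(b)-u(a)).
$$
Every automorphism has the form $\hat u\pi$ with $\pi\in\Sym(I)$. Indeed, an automorphism fixing $I$ pointwise translates the fibers over $(a,b)$ by a single element $d(a,b)\in G$. Since $d(a,b)+d(b,c)=d(a,c)$, it equals $\hat u$ for $u=d(o,\cdot)$, where $o\in I$ is arbitrary.

\begin{lemma}\label{closure}
Let $S\subset I$ be finite. Then $\acl^{eq}(S)$ is fixed pointwise by each $\pi\in\Sym(I)$ fixing $S$ pointwise, and by each $\hat u$ with $u$ constant on $S$.
\end{lemma}

\begin{proof}
Let $x\in\acl^{eq}(S)$. An infinite symmetric group has no proper subgroup of finite index (see \cite[Section~8.1]{DM}), so $\Sym(I\setminus S)$ fixes $x$.

Choose a finite $J\supseteq S$ such that $x$ is definable over $M_J$. Applying a suitable element of $\Sym(I\setminus S)$, we see that $x$ is also definable over $M_{J'}$ for some $J'$ with $J\cap J'=S$. After subtracting a constant, we may assume that $u$ vanishes on $S$. Then $u=u_1+u_2$, where $u_1$ vanishes on $J$ and $u_2$ vanishes on $J'$. Both $\hat u_1$ and $\hat u_2$ fix $x$, and hence so does $\hat u$.
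\end{proof}

\begin{proof}[Proof of Theorem~\ref{realization}]
Lemma~\ref{models} gives total categoricity. By Lemma~\ref{closure} with $S=\emptyset$, all elements of $I$ realize the same strong type $p$. Distinct elements $a,b,c\in I$ are independent, because $I$ is strongly minimal and none of them is algebraic over the other two.

The automorphisms fixing $a$ and $b$ are the maps $\hat u\pi$ with $\pi$ fixing $a$ and $b$. By Lemma~\ref{closure}, each of them fixes $\ov a\cup\ov b$ pointwise, and its restriction to $\ov{ab}$ depends only on $u(b)-u(a)\in G$. Conversely, this element of $G$ is determined by the action on the fibers $E_U(a,b)$. So $\Sigma\cong G$, and $\Sigma$ acts faithfully on the union of these fibers. They lie in $\widetilde{ab}$, since $E_U(a,b)=E_U(a,c)\cdot E_U(c,b)$. Thus the surjection $\Sigma\to\Gamma_2(p)$ is injective, and Theorem~\ref{hurewicz} gives $H_2(p)\cong G$.
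\end{proof}

\end{document}
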